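# A short proof of the Farb–Ivanov theorem on automorphisms of the Torelli building

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farb and Ivanov proved that every automorphism of the Torelli building of a closed orientable surface of genus at least 5 is induced by a diffeomorphism. We give a proof of about two pages. Like the earlier proofs, it ends with Ivanov's theorem on the curve complex. The reduction to that theorem uses only the Humphries generators and elementary facts about curves. Two short additions cover genus 4 and remove the markings from the building.

## 1. Introduction

Let $S$ be a closed connected orientable surface of genus $g$. A *curve* is an isotopy class of essential simple closed curves. Two curves are *disjoint* if their geometric intersection number $i(\cdot,\cdot)$ is zero. Pairwise disjoint curves can be realized disjointly all at once, for instance by hyperbolic geodesics. A *bounding pair* is a set of two distinct, disjoint, nonseparating curves whose union separates $S$.

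The vertices of the *Torelli building* $\mathcal T$ are the bounding pairs and the singletons $\{y\}$ with $y$ a separating curve. Call two vertices *compatible* if each curve of one is disjoint from each curve of the other. Compatible vertices may share a curve. The simplices of $\mathcal T$ are the sets of pairwise compatible vertices.

The building carries two markings. Each vertex is marked by its type, and the triples of bounding pairs of the form
$$\{x,y\},\quad \{y,z\},\quad \{z,x\}$$
are the *marked triangles*. The group $\operatorname{Aut}\mathcal T$ consists of the simplicial automorphisms that preserve both markings. We use the same letter for a mapping class and the automorphism it induces.

**Theorem** (Farb–Ivanov [4, 5]). *If $g\ge5$, every automorphism of $\mathcal T$ is induced by a diffeomorphism of $S$.*

### Earlier proofs

A nonseparating curve is not a vertex of $\mathcal T$. The main difficulty is to make $\operatorname{Aut}\mathcal T$ act on these curves.

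- Farb and Ivanov [5] encode such a curve by an "admissible pair" of vertices and connect any two encodings by moves of two types. This requires two connectivity theorems, which they deduce from the connectivity of an arc complex of Harer. They also need to recognize genus one curves in $\mathcal T$.

- Brendle and Margalit proved the theorem without the markings, for $g\ge4$ in [1] and then for $g\ge3$ in [2]. This is the best possible range of genera. They go through the complex of separating curves. They recognize the sides and genus of a separating curve and encode a nonseparating curve by a "sharing pair" of genus one curves. They then characterize sharing pairs by auxiliary curves and prove independence of the encoding, in [1] by means of Harer's complex.

- Kida [9] extended this to surfaces with boundary, using sharing pairs in genus at least two.

In related work, McCarthy and Vautaw [11] determined the automorphisms of the Torelli group for $g\ge3$, and Brendle and Margalit [3] proved a general rigidity theorem for complexes of connected subsurfaces.

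### What is new

The contribution is the proof, chiefly that of Lemma 1. Given a nonseparating curve $a$, we consider one explicit family of $g-2$ bounding pairs containing $a$. Their images under an automorphism have a common curve, and any two of the images determine it. Each Humphries generator for $S$ cut along $a$ moves at most one member of the family. Since $g-2\ge3$, it fixes two members, so it cannot change the common curve. This common curve is the image of $a$.

The argument needs no moves, sharing pairs, arc complexes or auxiliary connectivity theorems. It never has to recognize the genus or the sides of a curve from the building.

The use of generators adapts Putman's trick [12, Lemma 2.1], which is normally used to prove that a complex is connected. The distinction between stars and triangles in Lemma 1 is the one in Whitney's work on line graphs [13]. The idea of following a curve shared by bounding pairs appears in [5], [9] and [11].

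### Results used

We use the change of coordinates principle, that is, the classification of surfaces [6, §1.3], and the following two classical theorems.

**Ivanov's theorem** [8]. *If $g\ge3$, every permutation of the curves of $S$ that preserves disjointness in both directions is induced by a diffeomorphism.*

All the earlier proofs also rely on this theorem or on a strengthening of it.

**Humphries generators** ([7]; for two boundary components, [10, Proposition 2.10(i)] with $r=1$, $n=0$). *The mapping class group of a surface of genus $h\ge2$ with two boundary components is generated by the Dehn twists about the boundary curves and about the curves*
$$m_0,\ m_1,\ m_2,\qquad \ell_1,\ c_1,\ \ell_2,\ c_2,\ \dots,\ c_{h-1},\ \ell_h$$
*described in Section 2.*

## 2. A ring of curves

Assume $g\ge4$ and put $h=g-1$. From the annulus $(\mathbb R/h\mathbb Z)\times[-1,1]$ remove small open discs $D_1,\dots,D_h$ centred at the points $(j-\frac12,0)$. The double of the resulting planar surface is closed of genus $g$, and we identify it with $S$. Define the following curves:

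- $b_j$ is the double of the segment $\{j\}\times[-1,1]$, for $0\le j\le h-1$;
- $\ell_j=\partial D_j$, for $1\le j\le h$;
- $c_j$ is the double of the horizontal segment from $D_j$ to $D_{j+1}$, for $1\le j\le h-1$;
- $m_0$, $m_1$, $m_2$ are the doubles of the vertical segments from $D_1$ to the bottom, from $D_1$ to the top, and from $D_2$ to the top, respectively.

Here is the planar surface for $g=5$. Its left and right edges are identified.

```
+------+------+------+------+-------------+-------------+
|      |m1    |      |m2    |             |             |
|      |      | c1   |      | c2          | c3          |
|    (l1)-----+----(l2)-----+----(l3)-----+----(l4)     |
|      |      |             |             |             |
|      |m0    |             |             |             |
+------+------+-------------+-------------+-------------+
b0            b1            b2            b3            b0
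```

The curves $b_j$ cut $S$ into a ring of $h$ two-holed tori. Hence any two of them form a bounding pair.

Let $a$ be any nonseparating curve. By change of coordinates we may take $a=b_0$. Put
$$u_j=\{a,b_j\}\qquad(1\le j\le g-2).$$
Cutting $S$ along $a$ gives a surface $R$ of genus $h$ with two boundary components. Let $G$ be the image of its mapping class group in that of $S$. We need two facts.

**(A)** *Every bounding pair containing $a$ equals $f(u_j)$ for some $f\in G$ and some $j$.*

Indeed, if $\{a,b\}$ is a bounding pair, then $b$ cuts $R$ into two pieces. Each piece contains one component of $\partial R$, since $b$ does not separate $S$. Each has positive genus, since $b\ne a$. If the left piece has genus $j$, change of coordinates gives a diffeomorphism of $R$ that fixes $\partial R$ and takes $b_j$ to $b$.

**(B)** *The group $G$ is generated by Dehn twists each of which moves at most one of the $u_j$.*

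Indeed, take the Humphries generators for $R$. Among $b_0,\dots,b_{h-1}$, the curve $c_j$ crosses only $b_j$, and the other generating curves cross none.

## 3. Automorphisms act on curves

In this section and the next, $g\ge5$ and $\varphi\in\operatorname{Aut}\mathcal T$.

**Lemma 1.** *For each nonseparating curve $a$ there is a unique curve $\varphi_*(a)$ that belongs to $\varphi(u)$ for every bounding pair $u$ containing $a$.*

*Proof.* Take $u_1,\dots,u_{g-2}$ and $G$ as in Section 2, and let $\psi$ be any element of $\operatorname{Aut}\mathcal T$.

For $j\neq k$, the vertices $u_j$, $u_k$, $\{b_j,b_k\}$ form a marked triangle. So do their images, and hence $\psi(u_j)$ and $\psi(u_k)$ share exactly one curve. Write $\psi(u_1)=\{p,q\}$ and $\psi(u_2)=\{p,r\}$. If some $\psi(u_j)$ did not contain $p$, it would equal $\{q,r\}$. Then $\psi(u_1),\psi(u_2),\psi(u_j)$ would form a marked triangle, and so would $u_1,u_2,u_j$. This is impossible, because these three pairs all contain $a$. Thus there is a curve $p(\psi)$ such that
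$$\psi(u_j)\cap\psi(u_k)=\{p(\psi)\}\qquad\text{for all } j\ne k.\tag{1}$$

Let $t$ be one of the generators in (B), or its inverse. Since $g-2\ge3$, it fixes two of the $u_j$. Applying (1) to these two gives
$$p(\psi t)=p(\psi)\qquad\text{for every }\psi\in\operatorname{Aut}\mathcal T.\tag{2}$$
By induction on word length, $p(\varphi f)=p(\varphi)$ for all $f\in G$.

Now let $u$ be a bounding pair containing $a$, and write $u=f(u_j)$ by (A). Then
$$p(\varphi)=p(\varphi f)\in\varphi f(u_j)=\varphi(u).$$
So $\varphi_*(a)=p(\varphi)$ has the required property. Uniqueness follows from (1). ∎

For a separating curve $y$, define $\varphi_*(y)$ by $\varphi(\{y\})=\{\varphi_*(y)\}$. Then $\varphi_*$ is defined on all curves, and it preserves the separating and the nonseparating ones.

If $a$ is nonseparating, the curve $(\varphi^{-1})_*\varphi_*(a)$ belongs to every bounding pair that contains $a$, so it equals $a$. The same holds with $\varphi$ and $\varphi^{-1}$ exchanged. Hence $\varphi_*$ is a permutation of the curves, with inverse $(\varphi^{-1})_*$.

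For a bounding pair $\{a,b\}$, the pair $\varphi(\{a,b\})$ contains the two distinct curves $\varphi_*(a)$ and $\varphi_*(b)$. Therefore
$$\varphi(v)=\{\varphi_*(x):x\in v\}\qquad\text{for every vertex } v.\tag{3}$$

## 4. Disjointness

We use two elementary facts about a separating curve $y$ and a side $Y$ of $y$.

**(C)** *If $Y$ has genus at least 2, every nonseparating curve $x$ in $Y$ belongs to a bounding pair in $Y$.*

Indeed, $Y$ cut along $x$ has positive genus, so it contains a curve that cobounds a two-holed torus with one copy of $x$.

**(D)** *If $Y$ has genus 1, every bounding pair compatible with $\{y\}$ lies outside $Y$.*

Indeed, the two curves of the pair have the same nonzero homology class up to sign, so they lie on the same side of $y$. A one-holed torus does not contain two distinct disjoint nonseparating curves.

**Lemma 2.** *If $x$ and $y$ are distinct disjoint curves, then $\varphi_*(x)$ and $\varphi_*(y)$ are disjoint.*

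*Proof.* By (3), the conclusion holds whenever $x$ and $y$ belong to compatible (possibly equal) vertices. This settles the following cases.

1. Both curves are separating, or $\{x,y\}$ is a bounding pair.
2. The union $x\cup y$ does not separate $S$. Since $g\ge4$, change of coordinates gives a separating curve with $x$ and $y$ on opposite sides, both sides having genus at least 2. Apply (C) to each side.
3. One curve is separating, and the other is a nonseparating curve on a side of genus at least 2. Apply (C) to that side.

Up to exchanging $x$ and $y$, the only remaining case is that $y$ bounds a one-holed torus $H$ and $x$ is a nonseparating curve in $H$.

Choose a side $Y$ of $\varphi_*(y)$ of genus at least 2, and let $z$ be any nonseparating curve in $Y$. By (C), $z$ belongs to a bounding pair $w$ compatible with $\{\varphi_*(y)\}$. Then $\varphi^{-1}(w)$ is compatible with $\{y\}$, so it lies outside $H$ by (D). Thus the nonseparating curves $\varphi_*^{-1}(z)$ and $x$ are disjoint. By cases 1 and 2, $z$ and $\varphi_*(x)$ are disjoint.

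So $\varphi_*(x)$ is disjoint from every nonseparating curve in $Y$. These curves fill $Y$, since $Y$ is a regular neighbourhood of a chain of them. Hence $\varphi_*(x)$ is disjoint from $\partial Y=\varphi_*(y)$. ∎

**Proof of the Theorem.** By Lemma 2, applied to $\varphi$ and $\varphi^{-1}$, the permutation $\varphi_*$ preserves disjointness in both directions. By Ivanov's theorem it is induced by a diffeomorphism of $S$. By (3), that diffeomorphism induces $\varphi$. ∎

## 5. Genus 4, and removing the markings

The proof of the Farb–Ivanov theorem is complete. The same method also gives the following stronger statement. It does not reach the genus 3 case of [2], where there are no marked triangles.

**Theorem′** (Brendle–Margalit [1]). *If $g\ge4$, every simplicial automorphism of $\mathcal T$ is induced by a diffeomorphism of $S$, with no assumption about the markings.*

*Proof.* Write $T_d$ for the Dehn twist about $d$. We use the formula $i(T_d(x),x)=i(d,x)^2$ [6, Proposition 3.2].

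*The markings are automatically preserved.* We claim that a triangle $u,v,w$ of $\mathcal T$ is marked if and only if every vertex compatible with two of $u,v,w$ is compatible with the third.

A marked triangle has this property, because each of its vertices is contained in the union of the other two. Conversely, assume the property and suppose that a curve $x\in u$ does not belong to $v\cup w$. Extend $u\cup v\cup w$ to a pants decomposition, and choose a curve $d$ that crosses $x$ and no other curve of the decomposition. Then $T_d(u)$ is compatible with $T_d(v)=v$ and $T_d(w)=w$, but not with $u$. This is a contradiction.

By symmetry, every curve of $u\cup v\cup w$ belongs to at least two of the three vertices. A separating curve belongs to only one vertex of $\mathcal T$. So $u,v,w$ are three distinct bounding pairs involving at most three curves, and they form a marked triangle. This proves the claim.

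For $g\ge4$, fact (A) shows that every bounding pair lies in a marked triangle, while no separating vertex does. Hence every simplicial automorphism preserves both markings.

*Genus 4.* In Sections 3 and 4, the hypothesis $g\ge5$, rather than $g\ge4$, was used only to prove (2). Let $g=4$. All the generators except $T_{c_1}$ and $T_{c_2}$ fix both $u_1$ and $u_2$, so they satisfy (2). We treat $t=T_{c_1}^{\pm1}$. For $T_{c_2}^{\pm1}$, exchange the roles of $c_1,u_1$ and $c_2,u_2$.

The curve $c_j$ meets each of $\ell_j$ and $\ell_{j+1}$ exactly once, and these lie on opposite sides of $a\cup b_j$. Since $c_j$ misses $a$, it follows that $i(c_j,b_j)>0$. Hence the vertex $v=T_{c_2}(u_2)$ is not compatible with $u_2$. It is compatible with $T_{c_2}(u_1)=u_1$.

For any $\psi\in\operatorname{Aut}\mathcal T$, the curve $p(\psi)\in\psi(u_1)\cap\psi(u_2)$ is therefore the only curve of $\psi(u_2)$ that is disjoint from both curves of $\psi(v)$. So $p(\psi)$ is determined by $\psi(u_2)$ and $\psi(v)$. Since $c_1$ misses $a$, $b_2$ and $c_2$, the twist $t$ fixes $u_2$ and $v$. This proves (2), and the rest of the proof applies unchanged. ∎

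## References

1. T. E. Brendle and D. Margalit, *Commensurations of the Johnson kernel*, Geom. Topol. 8 (2004), 1361–1384.
2. T. E. Brendle and D. Margalit, *Addendum to: Commensurations of the Johnson kernel*, Geom. Topol. 12 (2008), 97–101.
3. T. E. Brendle and D. Margalit, *Normal subgroups of mapping class groups and the metaconjecture of Ivanov*, J. Amer. Math. Soc. 32 (2019), 1009–1070.
4. B. Farb and N. V. Ivanov, *The Torelli geometry and its applications: research announcement*, Math. Res. Lett. 12 (2005), 293–301.
5. B. Farb and N. V. Ivanov, *Torelli buildings and their automorphisms*, arXiv preprint, October 2014.
6. B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.
7. S. P. Humphries, *Generators for the mapping class group*, in: Topology of Low-Dimensional Manifolds, Lecture Notes in Math. 722, Springer, 1979, 44–47.
8. N. V. Ivanov, *Automorphisms of complexes of curves and of Teichmüller spaces*, Internat. Math. Res. Notices 1997, no. 14, 651–666.
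9. Y. Kida, *Automorphisms of the Torelli complex and the complex of separating curves*, J. Math. Soc. Japan 63 (2011), 363–417.
10. C. Labruère and L. Paris, *Presentations for the punctured mapping class groups in terms of Artin groups*, Algebr. Geom. Topol. 1 (2001), 73–114.
11. J. D. McCarthy and W. R. Vautaw, *Automorphisms of Torelli groups*, arXiv:math/0311250.
12. A. Putman, *A note on the connectivity of certain complexes associated to surfaces*, Enseign. Math. 54 (2008), 287–301.
13. H. Whitney, *Congruent graphs and the connectivity of graphs*, Amer. J. Math. 54 (1932), 150–168.
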